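\documentclass[draftcls, 10pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}

\begin{document}
\title{\huge Distributed Sensor Localization in Random Environments: Convergence without Markov Chains or Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper gives short, self-contained proofs of the convergence theorems of Khan, Kar, and Moura for the localization of $M$ sensors in $\mathbb{R}^m$ from $m+1$ anchors. For the deterministic algorithm, DILOC, one quadratic identity replaces the absorbing Markov chain and yields an explicit geometric rate. For the algorithm in random environments, DLRE, we show that the cube of a bounded function of the error has finite expected total variation. Almost sure convergence then follows from the absolute convergence of a series. The proof uses no martingale convergence theorem, maximal inequality, stopping time, or conditional expectation. It covers the full original model: biased noisy coefficients, link failures, and channel noise, with only second moments and with any persistent weight sequence.
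\end{abstract}

\section{Introduction}
A sensor that lies in the simplex of $m+1$ neighbors can compute its barycentric coordinates from local distances. Khan, Kar, and Moura~\cite{KKM} built on this fact the algorithm DILOC, in which every sensor repeatedly replaces its location estimate by the barycentric average of its neighbors' estimates. Their main result has two parts. With exact data, the estimates converge to the true locations, with or without relaxation \cite[Theorems~1 and~2]{KKM}. With noisy distances, failing links, and channel noise, a version with decreasing weights, DLRE, converges almost surely~(a.s.) to an explicit limit \cite[Theorem~3]{KKM}.

We prove both parts from first principles. For DILOC, the true locations supply a concave quadratic that dominates the error and shrinks at each iteration. For DLRE, let $r_t$ be the norm of the error and $\alpha(t)$ the weights. The usual mean square computation gives $\sum_t\alpha(t)\E r_t^2<\infty$. Our observation is that this bound already makes the increments of $\left(r_t/(1+r_t)\right)^3$ absolutely summable.

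{\bf Brief review of the literature:} Reference~\cite{KKM} treats DILOC by showing that a Markov chain is absorbing, quoting the spectral theory of such chains, and then identifying the limit. It treats DLRE by quoting a stochastic approximation theorem of Nevel'son and Has'minskii~\cite{NH}. In the arXiv text, one hypothesis of that theorem is checked by an inequality that fails for nonsymmetric matrices, see Appendix~\ref{app:norm}; a standard change of norm repairs it. Later work restates or extends these results~\cite{DILAND,Diao}.

The shortest route to the DLRE theorem that we know combines this change of norm with the supermartingale method of Gladyshev~\cite{Glad} and Robbins and Siegmund~\cite{RS}; see~\cite{Vid} for a streamlined account and~\cite{GKSS} for a recent use in noisy localization. That route bounds the conditional drift of $r_t^2$ and then invokes the Robbins--Siegmund theorem, which rests on Doob's convergence theorem. A stopping argument through a maximal inequality can serve in its place. Reference~\cite{KRV} instead reduces stochastic approximation to a generalized strong law of large numbers. We keep the change of norm and the drift bound, the latter only in the unconditional form that goes back to~\cite{RM}. The simplification lies in the passage to sample paths, where the two elementary estimates \eqref{eq:sinc} and~\eqref{eq:tv} replace the quoted theorem and the theory behind it.

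The idea of taking a cube comes from the deterministic fact that $f\in L^2$ and $f'\in L^\infty$ make $(f^3)'$ integrable. This is Tao's alternative to Barb\u{a}lat's lemma~\cite{Tao}; see also~\cite{FW}, and~\cite{WXX} for a stochastic Barb\u{a}lat lemma. Deducing convergence from weighted summability and small increments is also familiar in optimization~\cite{AIS,BT}. The closest stochastic results we know are those of Orabona~\cite{Ora} and Li and Milzarek~\cite{LM}. They start from the same kind of summability bound, but control the noise by martingale convergence. In the deterministic part, quadratic barriers are classical for discrete Dirichlet problems~\cite{Ger}, as are weighted maximum norms for substochastic iterations~\cite{BTbook}. We only observe that barycentric coordinates come with such a barrier.

The paper has two parts. Section~\ref{sec:diloc} states DILOC, and Section~\ref{sec:dconv} proves its convergence. Section~\ref{sec:dlre} describes the random environment and DLRE, and Section~\ref{sec:as} proves a.s.~convergence. Section~\ref{sec:conc} concludes the paper. The appendices explain why the norm must be changed and treat sensors with coincident locations.

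\section{Distributed Sensor Localization: DILOC}\label{sec:diloc}
\subsection{Preliminaries and Notation}
We follow the notation of~\cite{KKM}. The set of nodes is $\Theta=\kappa\cup\Omega$, with $m+1$ anchors in $\kappa$ and $M$ sensors in~$\Omega$. Node $k$ has true location $\mb c_k^*\in\mathbb{R}^m$ and estimate $\mb c_k(t)$, both row vectors. We write $|\cdot|$ for the Euclidean norm, $d_{lk}=|\mb c_l^*-\mb c_k^*|$ for the distances, and $\rho(\cdot)$ for the spectral radius. The assumptions are the following.

\textbf{(B0)~Nondegeneracy.} The anchors are affinely independent.

\textbf{(B1)~Anchor nodes.} For $k\in\kappa$ and all $t$, $\mb c_k(t)=\mb c_k^*$.

\textbf{(B2)~Convexity.} The simplex spanned by the anchors contains every sensor.

\textbf{(B3)~Triangulation.} Each $l\in\Omega$ lies in the convex hull of a set $\Theta_l\subset\Theta\setminus\{l\}$ of $m+1$ affinely independent nodes. It receives their states and knows the distances within $\{l\}\cup\Theta_l$.

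These distances determine the barycentric coordinates $a_{lk}$, $k\in\Theta_l$, the unique numbers with
\begin{equation}\label{eq:bary}
a_{lk}\geq0,\qquad \sum_{k\in\Theta_l}a_{lk}=1,\qquad \sum_{k\in\Theta_l}a_{lk}\mb c_k^*=\mb c_l^*.
\end{equation}
As is implicit in~\cite{KKM}, we take $d_{lk}>0$ for $k\in\Theta_l$. Appendix~\ref{app:co} determines exactly when DILOC converges without this convention.

\subsection{Distributed iterative localization algorithm}
Fix a relaxation parameter $\alpha\in(0,1]$. From arbitrary initial estimates, the sensors iterate
\begin{equation}\label{eq:diloc}
\mb c_l(t+1)=(1-\alpha)\mb c_l(t)+\alpha\sum_{k\in\Theta_l}a_{lk}\mb c_k(t),\qquad l\in\Omega.
\end{equation}
The case $\alpha=1$ is DILOC, and the general case is called DILOC-REL.

\textbf{Matrix format.} Put $a_{lk}=0$ for $k\notin\Theta_l$, and let $\mb P=(a_{lk})_{l,k\in\Omega}$ and $\mb B=(a_{lk})_{l\in\Omega,k\in\kappa}$. If the rows of $\mb U$ and $\mb X^*$ are the true locations of the anchors and of the sensors, then \eqref{eq:bary} gives $\mb X^*=\mb P\mb X^*+\mb B\mb U$.

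\section{Convergence of DILOC}\label{sec:dconv}
Take a closed ball, with center $\mb o$ and radius $R$, that contains the anchors and hence all the nodes. Define
\[
w_k=R^2-|\mb c_k^*-\mb o|^2\in[0,R^2],\qquad
\sigma_l^2=\sum_{k\in\Theta_l}a_{lk}d_{lk}^2,\qquad
\sigma^2=\min_{l\in\Omega}\sigma_l^2>0.
\]
Expand $|(\mb c_k^*-\mb c_l^*)+(\mb c_l^*-\mb o)|^2$ and average over $k$ with the weights $a_{lk}$. The cross term vanishes by~\eqref{eq:bary}, which leaves the parallel axis identity
\begin{equation}\label{eq:barrier}
\sum_{k\in\Theta_l}a_{lk}w_k=w_l-\sigma_l^2,\qquad l\in\Omega.
\end{equation}
In particular, $\sigma^2\leq w_l\leq R^2$ for every sensor $l$.

\begin{theorem}[DILOC and DILOC-REL convergence]\label{thm:diloc}
The iterations~\eqref{eq:diloc} converge to the exact locations. More precisely, if $E_0$ is the largest initial error of a sensor, then
\[
|\mb c_l(t)-\mb c_l^*|\leq\frac{R^2}{\sigma^2}\left(1-\frac{\alpha\sigma^2}{R^2}\right)^{t}E_0,\qquad l\in\Omega.
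\]
\end{theorem}
\begin{IEEEproof}
Let $\lambda=1-\alpha\sigma^2/R^2\in[0,1)$ and $C=E_0/\sigma^2$. We show by induction that $|\mb c_k(t)-\mb c_k^*|\leq C\lambda^tw_k$ for every node $k$. This always holds for anchors, and it holds for sensors at $t=0$ because $w_l\geq\sigma^2$. By~\eqref{eq:bary}, the errors also obey the recursion~\eqref{eq:diloc}. The induction hypothesis and~\eqref{eq:barrier} then give
\[
|\mb c_l(t+1)-\mb c_l^*|\leq C\lambda^t\left[(1-\alpha)w_l+\alpha(w_l-\sigma^2)\right]\leq C\lambda^{t+1}w_l,
\]
where the last step uses $w_l\leq R^2$.
\end{IEEEproof}

With $\alpha=1$, the errors are multiplied by $\mb P$ at each step, and the initial errors are arbitrary. Hence $\mb P^t\to\mb 0$, so that
\begin{equation}\label{eq:exact}
\rho(\mb P)<1,\qquad \mb X^*=(\mb I-\mb P)^{-1}\mb B\mb U.
\end{equation}

\section{Random Environments: Assumptions and Algorithm}\label{sec:dlre}
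We recall the model of \cite[Section~V]{KKM}. Below, $l\in\Omega$, $n\in\Theta_l$, and $1\leq j\leq m$.

\textbf{(C1)~Randomness in system matrices.} At time $t$, sensor $l$ has only estimates $\widehat a_{ln}(t)$ of its barycentric coordinates, with second moments bounded uniformly in~$t$. The corresponding matrices $\widehat{\mb P}(t)$ and $\widehat{\mb B}(t)$ have means $\mb P+\mb{S_P}$ and $\mb B+\mb{S_B}$, where $\mb{S_P}$ and $\mb{S_B}$ are fixed biases. The estimates need not be nonnegative or sum to one.

\textbf{(C2)~Random link failure.} The indicator $e_{ln}(t)$ that the link from $n$ to $l$ is active has mean $q_{ln}\in(0,1]$.

\textbf{(C3)~Additive channel noise.} An active link adds $v_{ln}^j(t)$ to the $j$-th transmitted coordinate. These variables have zero mean and uniformly bounded second moments.

\textbf{(C4)~Independence.} The coefficient estimates, the link indicators, and the channel noises form three mutually independent sequences of arrays, each independent over time.\footnote{For the links, independence over time is implicit in~\cite{KKM}, whose proof takes all the noise at time $t$ to be independent of the past. It cannot simply be omitted: if every link kept its initial state, a sensor could remain cut off forever.}

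Let $u_n^j$ be the $j$-th coordinate of anchor $n$, let $x_l^j(t)$ be the estimate of the $j$-th coordinate of sensor $l$, and collect these in column vectors $\mb u^j$ and $\mb x^j(t)$. Put $W_{ln}(t)=e_{ln}(t)\widehat a_{ln}(t)/q_{ln}$ for $n\in\Theta_l$, and $W_{ln}(t)=0$ otherwise.

\textbf{The DLRE algorithm:}
\begin{equation}\label{eq:dlre}
x_l^j(t+1)=(1-\alpha(t))x_l^j(t)+\alpha(t)\Big[\sum_{n\in\Omega}W_{ln}(t)x_n^j(t)+b_l^j(t)\Big],
\end{equation}
where
\[
b_l^j(t)=\sum_{n\in\kappa}W_{ln}(t)u_n^j+\sum_{n\in\Theta_l}W_{ln}(t)v_{ln}^j(t).
\]
The deterministic weights $\alpha(t)$ and the bias satisfy two further conditions.

\textbf{(D1)~Persistence condition.} $\alpha(t)>0$, $\sum_t\alpha(t)=\infty$, and $\sum_t\alpha^2(t)<\infty$.

\textbf{(D2)~Low error bias.} $\rho(\mb P+\mb{S_P})<1$.

\section{DLRE: A.S.~Convergence}\label{sec:as}
\begin{theorem}[DLRE a.s.~convergence]\label{thm:dlre}
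Under \textbf{(C1)--(C4)} and \textbf{(D1)--(D2)}, with probability one, for every initial state and every $j$,
\[
\lim_{t\to\infty}\mb x^j(t)=(\mb I-\mb P-\mb{S_P})^{-1}(\mb B+\mb{S_B})\mb u^j.
\]
\end{theorem}

The work is done by the next lemma. In it, $\langle\cdot,\cdot\rangle$ is any inner product on $\mathbb{R}^M$, and $\|\cdot\|$ denotes its norm and the induced matrix norm.

\begin{lem}\label{lem:main}
Let the weights satisfy \textbf{(D1)}, let $\E\|\mb z(0)\|^2<\infty$, and let
\[
\mb z(t+1)=\mb z(t)+\alpha(t)\left[\mb G(t)\mb z(t)+\mb g(t)\right].
\]
Suppose that, for some constants $K,\gamma>0$ and every $t$:
\begin{enumerate}
\item the pair $(\mb G(t),\mb g(t))$ is independent of $\mb z(t)$;
\item $L_t=\max(\|\mb G(t)\|,\|\mb g(t)\|)$ satisfies $\E L_t^2\leq K^2$;
\item $\E\mb g(t)=\mb 0$, and $\langle\mb y,\E[\mb G(t)]\mb y\rangle\leq-\gamma\|\mb y\|^2$ for all $\mb y$.
\end{enumerate}
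Then $\mb z(t)\to\mb 0$ a.s.
\end{lem}
\begin{IEEEproof}
Put $r_t=\|\mb z(t)\|$. Then $L_t$ is independent of $r_t$, and
\begin{equation}\label{eq:inc}
\|\mb z(t+1)-\mb z(t)\|\leq\alpha(t)L_t(1+r_t).
\end{equation}
By induction, every $\E r_t^2$ is finite. Expand the square $r_{t+1}^2$, using 1) and 3) for the cross term and \eqref{eq:inc} for the last term:
\[
\E r_{t+1}^2\leq\E r_t^2-2\gamma\alpha(t)\E r_t^2+2K^2\alpha^2(t)\left(1+\E r_t^2\right).
\]
For large $t$ we have $2K^2\alpha(t)\leq\gamma$, and so $\gamma\alpha(t)\E r_t^2\leq\E r_t^2-\E r_{t+1}^2+2K^2\alpha^2(t)$. Summing,
\begin{equation}\label{eq:energy}
\sum_t\alpha(t)\E r_t^2<\infty.
\end{equation}

Now put $s_t=r_t/(1+r_t)\in[0,1)$. By~\eqref{eq:inc},
\begin{equation}\label{eq:sinc}
|s_{t+1}-s_t|=\frac{|r_{t+1}-r_t|}{(1+r_t)(1+r_{t+1})}\leq\alpha(t)L_t.
\end{equation}
For $a,b\in[0,1]$, Taylor's formula gives $|b^3-a^3|\leq3a^2|b-a|+3(b-a)^2$. Since $s_t\leq r_t$ and $\E[L_tr_t^2]=\E L_t\,\E r_t^2\leq K\,\E r_t^2$, we obtain
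\begin{equation}\label{eq:tv}
\sum_t\E\left|s_{t+1}^3-s_t^3\right|\leq3K\sum_t\alpha(t)\E r_t^2+3K^2\sum_t\alpha^2(t)<\infty.
\end{equation}

By monotone convergence, a nonnegative series with summable expectations is a.s.~finite. Thus \eqref{eq:tv} shows that $s_t^3$ converges a.s., while \eqref{eq:energy} and $\sum_t\alpha(t)=\infty$ show that $\liminf_t r_t=0$ a.s. The limit of $s_t^3$ is therefore zero, and $r_t=s_t/(1-s_t)\to0$ a.s.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:dlre}]
Fix $j$ and a deterministic initial state. Let
\[
\mb A(t)=(W_{ln}(t))_{l,n\in\Omega},\qquad \mb A=\mb P+\mb{S_P},\qquad \mb d^*=(\mb I-\mb A)^{-1}(\mb B+\mb{S_B})\mb u^j.
\]
By~\eqref{eq:dlre}, the error $\mb z(t)=\mb x^j(t)-\mb d^*$ obeys the recursion of Lemma~\ref{lem:main} with
\[
\mb G(t)=\mb A(t)-\mb I,\qquad \mb g(t)=\mb G(t)\mb d^*+\mb b^j(t).
\]
This pair depends only on the noise at time $t$, and $\mb z(t)$ only on earlier noise, which gives~1). The products $W_{ln}(t)$ and $W_{ln}(t)v_{ln}^j(t)$ have independent factors with uniformly bounded second moments, which gives~2) in any norm. The same independence gives $\E\mb A(t)=\mb A$ and $\E\mb b^j(t)=(\mb B+\mb{S_B})\mb u^j$, so $\E\mb g(t)=\mb 0$.

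It remains to choose the inner product. By \textbf{(D2)}, the powers of $\mb A$ decay geometrically, so we may take the classical Lyapunov form
\[
\langle\mb y,\mb y'\rangle=\sum_{k\geq0}(\mb A^k\mb y)^T(\mb A^k\mb y').
\]
Then $\|\mb A\mb y\|^2=\|\mb y\|^2-|\mb y|^2$, so $\|\mb A\|<1$ by compactness of the unit sphere. By the Cauchy--Schwarz inequality, 3) holds with $\gamma=1-\|\mb A\|$. Lemma~\ref{lem:main} yields $\mb x^j(t)\to\mb d^*$ a.s.

Finally, on each sample path, $\mb x^j(t)$ is an affine function of $\mb x^j(0)$. Convergence from $M+1$ affinely independent initial states, for each of the $m$ coordinates, thus gives convergence from all initial states at once.
\end{IEEEproof}

By~\eqref{eq:exact}, when $\mb{S_P}$ and $\mb{S_B}$ vanish, \textbf{(D2)} holds automatically and DLRE finds the exact locations.

\textbf{Remark.} Lemma~\ref{lem:main} requires the noise to be independent only of the current state, not of the past, so no martingale is hidden in its proof. For example, let $M=1$ and $G(t)=-1$, let $\xi_1,\xi_2$ be independent standard Gaussian variables, and let $z(0)=\xi_1$. Choose each $g(t)$ to be a unit variance linear combination of $\xi_1,\xi_2$ that is uncorrelated with $z(t)$, and hence independent of it. The lemma applies, although $z(0)$ and $z(1)$ determine all the later noise.

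\section{Conclusions}\label{sec:conc}
The convergence theorems of~\cite{KKM} follow from two elementary estimates. In the deterministic case, identity~\eqref{eq:barrier} gives convergence with or without relaxation, at a rate expressed by the local distances and the radius of the network. In the random case, estimate~\eqref{eq:tv} turns the mean square bound into a.s.~convergence. The only probabilistic tools are the factorization of expectations under independence and monotone convergence.

\appendices
\section{Failure of the Euclidean Norm}\label{app:norm}
The proof of \cite[Theorem~3]{KKM} uses the potential $|\mb x-\mb d^*|^2$ and the bound $|\mb y^T\mb A\mb y|\leq\rho(\mb A)|\mb y|^2$. Both can fail, even without bias. Let $m=1$, with anchors at $0$ and $100$. Triangulate a sensor at $50$ by the two anchors, and five sensors at $51,\ldots,55$ by the nodes at $50$ and $100$. The nonzero entries of $\mb P$ are $0.98$, $0.96$, $0.94$, $0.92$, and $0.90$, all in the first column and below the diagonal, so $\rho(\mb P)=0$. Yet, for $\mb y=(2,1,1,1,1,1)^T$,
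\[
\mb y^T\mb P\mb y=9.4>9=|\mb y|^2.
\]
Hence the mean update increases the Euclidean potential at $\mb d^*+\mb y$.

\section{Coincident Locations}\label{app:co}
If $d_{lk}=0$ for some $k\in\Theta_l$, then $a_{lk}=1$, and we say that $l$ \emph{copies} $k$. The iterations~\eqref{eq:diloc} converge to the exact locations from every initial state if and only if there is no cycle of copying sensors.

Indeed, the sensors of a cycle never move if they start at a common wrong point. Suppose there is no cycle. Let $h_k\leq M$ be the number of copying steps from node $k$ to a node that copies no other. Choose $\delta>0$ with $(M+1)\delta\leq\sigma_l^2$ for every noncopying sensor $l$, and put $w_k'=w_k+\delta h_k$. By~\eqref{eq:barrier}, both copying and noncopying sensors satisfy $\sum_ka_{lk}w_k'\leq w_l'-\delta$. The proof of Theorem~\ref{thm:diloc} now applies with $w'$, $\delta$, and $R^2+M\delta$ in place of $w$, $\sigma^2$, and $R^2$. The proof of Theorem~\ref{thm:dlre} does not use distinctness of the locations.

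\end{document}
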